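\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}{\mathcal B}
\newcommand{\ext}{\mathcal E}
\newcommand{\rods}{\mathcal D_\eta}
\newcommand{\HH}{\mathcal H_\eta}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\Det}{\mathfrak D}
\newcommand{\Goff}{\mathsf G}
\newcommand{\srad}{\sigma_{\rm rad}}
\newcommand{\muef}{\mu^{\rm eff}}
\newcommand{\epsef}{\eps^{\rm eff}}
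\newcommand{\wto}{\rightharpoonup}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}\ }
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Resonant random dielectric rods]{Resonant random dielectric rods:\\
sharp conditions for homogenization and a Poisson limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouchitt\'e, Bourel and Manca derived an effective permeability for a random array of high-index
rods with spacing $\eta\to0$. They assumed dissipation and a moment of order $2+r$ for the inverse
distance $X$ of a rod to resonance. We prove almost sure homogenization under the single condition
$\E(X\log X)<\infty$, and show that no weaker moment condition suffices. We then let the
permittivity have a density across the resonances and a loss $h_\eta\to0$. In this case homogenization holds if
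and only if $h_\eta/\eta^2\to\infty$. When this ratio has a finite limit, the field converges in law
to the field diffracted by an infinite Poisson cloud of point scatterers. For lossless rods, the
complex permeability obtained by limiting absorption governs the mean far field, and its imaginary
part determines the variance.
\end{abstract}
\maketitle

\section{Introduction}

\para{Physical background}
A thin dielectric rod of large permittivity can resonate at a wavelength much larger than its
diameter. O'Brien and Pendry \cite{OP} observed that an array of such rods behaves like a magnetic
material. For periodic arrays this was proved by Bouchitt\'e and Felbacq \cite{BF}; the effective
permeability is a form of Zhikov's $\beta$-function \cite{Zh}. Random arrays were treated by
Bouchitt\'e, Bourel and Manca \cite{BBM}. Disorder spreads each resonance over a band of
frequencies. At a frequency in that band, a large sample contains a few rods that are almost
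exactly tuned. We determine when these rods destroy the effective medium description, and what
replaces it.

\para{The random obstacle}
We use the model of \cite{BBM}. Let $\mat\subset\R^2$ be a bounded connected Lipschitz domain,
$Y=(0,1)^2$ and $0<\delta<1/2$. The triples $(\theta_j,\rho_j,\eps_j)$, $j\in\mathbb Z^2$, are
independent copies of a triple $(\theta,\rho,\eps)$ with
\[
\theta\in Y,\qquad \rho>0,\qquad \dist(\theta,\partial Y)\ge\rho+\delta,\qquad \Im\eps\ge0 .
\]
We assume that $\eps$ stays in a compact subset of $\C\setminus\{0\}$. (The exclusion of $0$ is tacit
in \cite{BBM}, where $\eta^2/\eps_j$ is treated as $O(\eta^2)$.) With $y$ independent and uniform in
$Y$, put
\[
Y_j=\eta(j-y+Y),\qquad x_j=\eta(j-y+\theta_j),\qquad D_j=B(x_j,\eta\rho_j).
\]
The rods occupy $\rods=\bigcup_{j\in J}D_j$, where $J=\{j: Y_j\subset\mat\}$, and rod $j$ has
relative permittivity $\eps_j/\eta^2$.

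\para{Diffraction problem}
Fix a wave number $k>0$ and a solution $u^{\rm inc}\not\equiv0$ of $\Delta u+k^2u=0$ in $\R^2$. Let
$a_\eta=\eta^2/\eps_j$ in $D_j$ and $a_\eta=1$ outside $\rods$. The magnetic field, polarized along
the rods, solves
\begin{equation}\label{eq}
\Div(a_\eta\nabla u_\eta)+k^2u_\eta=0\ \text{ in }\R^2,\qquad u_\eta-u^{\rm inc}\ \text{ outgoing}.
\end{equation}
Rod $j$ resonates when $z_j=k^2\rho_j^2\eps_j$ is close to the Dirichlet spectrum $\sigma_0$ of the
unit disk $D$. We measure this by $X_j=1+\dist(z_j,\sigma_0)^{-1}$, and write $z,X$ for a generic rod.

\para{Asymptotic issues and earlier work}
The main theorem of \cite{BBM} gives almost sure homogenization of \eqref{eq} provided that
\begin{equation}\label{old}
\E(X^{2+r})<\infty\ \text{ for some }r>0,\qquad\text{and}\qquad\PP(\Im\eps>0)>0 .
\end{equation}
For a real $\eps$ with a density, its authors add a loss $h$, let $\eta\to0$, and then let $h\to0$.
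The resulting permeability $\mu_0$ can have a positive imaginary part although the rods absorb nothing.
They record this as a paradox \cite[Remark 3.2]{BBM} and leave other ways of taking the two limits
open.

Random high-contrast media have since been studied in much more general geometries. Cherdantsev,
Cherednichenko and Vel\v ci\'c \cite{CCV1,CCV2} proved two-scale resolvent convergence and described
the limiting spectrum. Bonhomme, Duerinckx and Gloria \cite{BDG} treated the coercive problem under
weak geometric assumptions and obtained error estimates; see also \cite{BCCV}. Capoferri and
T\"aufer \cite{CT} proved localization near band edges at a fixed small scale. These works do not
describe the solution at a fixed real frequency inside a band of resonances. For that question we
know of no improvement on \eqref{old}. We prove three things.
\begin{itemize}
\item[--] Both conditions in \eqref{old} can be replaced by $\E(X\log X)<\infty$, and this moment
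condition is optimal (Theorem \ref{main}).
\item[--] For a density across the resonances and a loss $h_\eta$, the threshold for homogenization is
exactly $h_\eta\asymp\eta^2$. At and below the threshold there is an explicit random limit (Theorem
\ref{critical}).
\item[--] For lossless rods, the power apparently absorbed by the medium $\mu_0$ is the power carried
by the fluctuations of the far field (Proposition \ref{mean}). This resolves the paradox.
\end{itemize}

Several ideas come from elsewhere. Apparent damping by many undamped oscillators, and the role of
the spacing of their frequencies, are known in structural acoustics \cite{PSR,We}. Our limit is built
from Foldy's equations \cite{Fo}, with the logarithmic renormalization of planar point interactions
\cite{AGHH}. We control these equations through Fredholm's determinant expansion, viewed as a
polynomial chaos in the spirit of Caravenna, Sun and Zygouras \cite{CSZ}; chaos expansions with heavy
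tails appear in \cite{BL,Go}. Computing an average by moving a parameter into the complex plane goes
back to Lloyd \cite{Ll}, and our use of approximate shift invariance is close to that of Aizenman and
Warzel \cite{AW}.

\para{Outline}
Section \ref{s.main} states the two theorems. Section \ref{s.mean} discusses the meaning of $\mu_0$.
Section \ref{s.frame} sets up the variational framework, and Section \ref{s.scat} analyzes multiple
scattering by the nearly tuned rods. The theorems are proved in Section \ref{s.proof}. Three
technical lemmas are in the Appendix.

\section{The main results}\label{s.main}

\para{Notations}
Fix a disk $B_R=B(0,R)\supset\overline\mat$, and put $\ext=B_R\setminus\overline\mat$ and
$\ell=\log(1/\eta)$. Throughout, $\eta$ is small and $c,C$ are positive constants independent of
$\eta$. Let $\HH\subset H^1(B_R)$ consist of the functions that are harmonic in every rod. For
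$V\in H^1(B_R)$, let $HV\in\HH$ be the function equal to $V$ outside $\rods$. We set
\[
U_\eta=Hu_\eta .
\]
Thus $U_\eta$ is the true field outside the rods, extended harmonically into them. We call
$(y,(\theta_j,\rho_j)_j)$ the \emph{geometry}.

Let $\T$ be the outgoing Dirichlet-to-Neumann map on $\partial B_R$. It is symmetric for the bilinear
pairing, and $\Re\av{\T v,\bar v}\le0<\Im\av{\T v,\bar v}$ for every nonzero trace $v$ \cite{MS}.
With $f(v)=\av{\partial_nu^{\rm inc}-\T u^{\rm inc},v}$, problem \eqref{eq} reads
\begin{equation}\label{weak}
\int_{B_R}\big(a_\eta\nabla u_\eta\cdot\nabla v-k^2u_\eta v\big)-\av{\T u_\eta,v}=f(v)
\qquad\forall v\in H^1(B_R).
\end{equation}

\para{Effective permittivity}
As in \cite{BBM}, $\epsef$ is the positive definite matrix given by
$\epsef e\cdot e=\min\E|\sigma|^2$. The minimum is over stationary divergence-free fields $\sigma$ of
mean $e$ that vanish on the disks $j-y+B(\theta_j,\rho_j)$. Put $\mathbf A=(\epsef)^{-1}$ and
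$\mathbf b_\mu=\mu$ in $\mat$, and $\mathbf A=I$, $\mathbf b_\mu=1$ elsewhere. The homogenized
problem with permeability $\mu$ is
\begin{equation}\label{hom}
\Div(\mathbf A\nabla u^\mu)+k^2\mathbf b_\mu u^\mu=0\ \text{ in }\R^2,\qquad
u^\mu-u^{\rm inc}\ \text{ outgoing}.
\end{equation}

\begin{lemma}\label{wp}
Problem \eqref{hom} is well posed if $\Im\mu\ge0$. So is \eqref{eq} if each $\eps_j$ is positive or
has positive imaginary part.
\end{lemma}
\begin{proof}
The principal part of the quadratic form and $-\av{\T u,\bar u}$ take values in a sector
$\{-\vartheta\le\arg\le0\}$ with $\vartheta<\pi$. The Fredholm alternative therefore applies. If
$f=0$, taking imaginary parts shows that $u=0$ outside $B_R$. Both equations have the unique
continuation property. Indeed $u$ is analytic off the interfaces. If it vanishes on one side of a
piece of interface, then near that piece it solves the constant coefficient equation of the other
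side, and so vanishes there too.
\end{proof}

For $x\in\mat$, let $G^\mu(\cdot,x)$ be the outgoing solution of
$-\Div(\mathbf A\nabla G)-k^2\mathbf b_\mu G=\delta_x$. Its imaginary part is continuous at $x$.

\para{Effective permeability}
Let $P_\lambda$, $\lambda\in\sigma_0$, be the eigenprojections in $L^2(D)$, and let $\srad$ be the set
of eigenvalues with a radial eigenfunction. These are simple, and their normalized eigenfunctions
satisfy $(\int_D\varphi)^2=4\pi/\lambda$. The other eigenvalues are double, with eigenfunctions of mean
zero (see \cite[\S15.28]{Wa}). Transporting $P_\lambda$ to $D_j$ by scaling, define
\begin{equation}\label{R}
\RR_j=\sum_{\lambda\in\sigma_0}\frac{z_j}{\lambda-z_j}P_\lambda\quad\text{on }L^2(D_j),
\qquad\text{so that}\quad\|\RR_j\|\le CX_j .
\end{equation}
Let $\Lambda_\eta=1+\RR_j1$ in $D_j$ and $\Lambda_\eta=1$ outside the rods. With
$\xi_\lambda(\rho)=\lambda/(k\rho)^2$,
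\begin{equation}\label{mu}
m_j:=\eta^{-2}\int_{D_j}\RR_j1=-\pi\rho_j^2+\frac{4\pi}{k^2}\sum_{\lambda\in\srad}
\frac1{\xi_\lambda(\rho_j)-\eps_j},\qquad \muef:=1+\E\,m_j .
\end{equation}
This is the permeability of \cite{BBM}. It is defined when $\E X<\infty$, and $\Im\muef\ge0$.

\para{Homogenization result}
Here the law of $(\theta,\rho,\eps)$ does not depend on $\eta$.

\begin{theorem}\label{main}
Assume $\E(X\log X)<\infty$, and let $\mu=\muef$. Almost surely, \eqref{eq} is uniquely solvable for
small $\eta$ and the following hold as $\eta\to0$.
\begin{itemize}
\item[i)] $U_\eta\wto u^\mu$ in $H^1(B_R)$, and $u_\eta\to u^\mu$ in
$C^\infty_{\rm loc}(\R^2\setminus\overline\mat)$.
\item[ii)] If $1\le p\le2$ and $\E X^p<\infty$, then $u_\eta-u^\mu\Lambda_\eta\to0$ strongly and
$u_\eta\wto\mathbf b_\mu u^\mu$ weakly in $L^p(B_R)$.
\end{itemize}
The moment condition is optimal in the following sense.
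\begin{itemize}
\item[iii)] Let $\Phi:[1,\infty)\to[0,\infty)$ satisfy $\Phi(x)=o(x\log x)$ at infinity. There is a
law with $\E X+\E\Phi(X)<\infty$ and $\PP(\Im\eps>0)>0$ for which $u_\eta$ has no deterministic limit
in probability in $L^2(\ext)$.
\end{itemize}
\end{theorem}

\begin{remark}
The case $p=2$ gives the convergence results of \cite{BBM} with $r=0$ and without dissipation. As an
example, let $\rho$ be constant and let $\eps$ be uniform on a rectangle $[a^-,a^+]\times[0,h]$ whose
lower side contains some $\xi_\lambda(\rho)$. Then $\E X^p<\infty$ exactly for $p<2$. Theorem
\ref{main} applies, while \eqref{old} fails.
\end{remark}

\para{Vanishing loss}
Now let
\begin{equation}\label{loss}
\eps_j=\xi_j+ih_\eta,\qquad 0\le h_\eta\to0,\qquad \tau_\eta:=\frac{h_\eta}{4\pi\eta^2}.
\end{equation}
The $\xi_j$ are independent of the geometry and have a density $g$ that is Lipschitz on $\R$ and compactly
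supported in $(0,\infty)$. As $h_\eta\downarrow0$, the permeability \eqref{mu} tends to
$\mu_0=\mu_*+i\pi\beta/k^2$ (Plemelj's formula, see \cite[Proposition 3.1]{BBM}), where
\begin{equation}\label{mu0}
\mu_*=1-\pi\E\rho^2+\frac{4\pi}{k^2}\sum_{\lambda\in\srad}\E\ {\rm PV}\!\!\int
\frac{g(\xi)\,d\xi}{\xi_\lambda(\rho)-\xi},\qquad
\beta=4\pi\sum_{\lambda\in\srad}\E\,g(\xi_\lambda(\rho)).
\end{equation}
Let $\{(p_n,s_n)\}$ be a Poisson process on $\mat\times\R$ with intensity $\beta\,dx\,ds$. For
$0\le\tau<\infty$ and $K<\infty$, keep the finitely many points with $|s_n|\le K$ and solve
\begin{equation}\label{foldy}
\big(s_n-i\tau-i\,\Im G^{\mu_*}(p_n,p_n)\big)\,q_n-\sum_{n'\ne n}G^{\mu_*}(p_n,p_{n'})\,q_{n'}
=u^{\mu_*}(p_n).
\end{equation}
The determinant is a polynomial in the $s_n$ with leading term $\prod s_n$, so it is almost surely
nonzero. Put
\[
v_\tau^K=u^{\mu_*}+\sum_{|s_n|\le K}q_n\,G^{\mu_*}(\cdot,p_n).
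\]

\begin{theorem}\label{critical}
Assume \eqref{loss} and $\tau_\eta\to\tau\in[0,\infty]$.
\begin{itemize}
\item[i)] If $\tau=\infty$, then $U_\eta\to u^{\mu_0}$ in probability in $L^2(B_R)$.
\item[ii)] If $\tau<\infty$, then $v_\tau^K$ converges in probability in $L^2(B_R)$, as $K\to\infty$, to
a random field $v_\tau$. Moreover $U_\eta\to v_\tau$ in law in $L^2(B_R)$.
\item[iii)] If $\tau<\infty$ and $\beta>0$, the restriction of $v_\tau$ to $\ext$ is not deterministic.
\end{itemize}
Consequently, when $\beta>0$ and $h_\eta\to0$ is arbitrary, $u_\eta$ has a deterministic limit in
probability in $L^2(\ext)$ if and only if $h_\eta/\eta^2\to\infty$.
\end{theorem}

\begin{remark}
The law of $v_\tau$ depends on the microstructure only through $\epsef$, $\mu_0$ and $\tau$. The
threshold contains no logarithm, although the surrounding medium shifts the resonant value of each
$\eps_j$ by an amount of order $\eta^2\ell$. A smooth density does not notice this shift. A general
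law does, and this is the origin of the logarithm in Theorem \ref{main}.
\end{remark}

\section{The effective permeability of lossless rods}\label{s.mean}

In this section $u^{\rm inc}(x)=\int_{S^1}e^{ikx\cdot e}\psi(e)\,de$ with $\psi\in L^2(S^1)$, so that the
incoming power is finite. The far field $\F u\in L^2(S^1)$ is defined by
$(u-u^{\rm inc})(re)\sim r^{-1/2}e^{ikr}\F u(e)$ as $r\to\infty$.

\begin{proposition}\label{mean}
Under \eqref{loss}, whatever the rate at which $h_\eta\to0$, we have $\E\,\F u_\eta\to\F u^{\mu_0}$ in
$L^2(S^1)$. If $h_\eta=0$, then in addition
\begin{equation}\label{variance}
\lim_{\eta\to0}\E\,\|\F u_\eta-\F u^{\mu_0}\|^2_{L^2(S^1)}=k\,\Im\mu_0\int_\mat|u^{\mu_0}|^2 .
\end{equation}
\end{proposition}

Each lossless sample conserves energy. The mean field does not, and \eqref{variance} locates the
missing energy. The proof uses Theorem \ref{critical} i).

\begin{proof}
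Expanding in Bessel and Hankel functions outside $B_R$ gives the flux identity
\begin{equation}\label{flux}
\Im\int_{\partial B_R}\bar u\,\partial_nu=k\|\F u\|^2+L_\psi(\F u),
\end{equation}
where $L_\psi$ is a bounded real-linear functional. For a solution of \eqref{eq} the left side is
$\int\Im a_\eta|\nabla u_\eta|^2\le0$. Hence $\|\F u_\eta\|\le\|L_\psi\|/k$ in every configuration.

Let $\phi_\eta(\zeta)$ be the expected far field when each $\eps_j$ is replaced by $\eps_j+\eta^2\zeta$.
By Lemma \ref{wp}, $\phi_\eta$ is holomorphic for $\Im\zeta>0$ and continuous up to the real interval
$|\zeta|<\eta^{-2}\min\supp g$. It is bounded uniformly in $\eta$. Next,
\begin{equation}\label{hell}
\int\big(\sqrt{g(\xi-s)}-\sqrt{g(\xi)}\big)^2d\xi=o(|s|)\qquad(s\to0).
\end{equation}
Indeed, the integrand divided by $|s|$ is at most $|g(\xi-s)-g(\xi)|/|s|\le C$. It tends to $0$ where
$g>0$, and also where $g=g'=0$, hence almost everywhere.

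The squared Hellinger distance is subadditive over products, and $\#J\le C\eta^{-2}$. By \eqref{hell},
for fixed real $s$ the total variation distance between the laws of $(\xi_j)_{j\in J}$ and
$(\xi_j+\eta^2s)_{j\in J}$ tends to zero. Thus $\phi_\eta(s)-\phi_\eta(0)\to0$. The Poisson integral
formula and dominated convergence give $\phi_\eta(iT)-\phi_\eta(0)\to0$ for each $T>0$. The same then
holds for some $T_\eta\to\infty$ with $\eta^2T_\eta\to0$. Theorem \ref{critical} i), applied with loss
$h_\eta+\eta^2T_\eta$, and bounded convergence give $\phi_\eta(iT_\eta)\to\F u^{\mu_0}$. This proves the
first assertion.

If $h_\eta=0$, the left side of \eqref{flux} vanishes for $u_\eta$. For $u^{\mu_0}$ it equals
$-k^2\Im\mu_0\int_\mat|u^{\mu_0}|^2$. Subtract the two identities, take expectations and use the first
assertion to get \eqref{variance}.
\end{proof}

\section{Variational framework}\label{s.frame}

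All forms are bilinear and are identified with operators $\HH\to\HH'$. For a function, $\|\cdot\|$
denotes the $H^1(B_R)$ norm. For a form it denotes the operator norm.

\para{Elimination of the interior of the rods}
Put
\[
\A^\mu_\eta(U,V)=\int_{B_R\setminus\rods}\nabla U\cdot\nabla V-k^2\int_{B_R}\mathbf b_\mu UV-\av{\T U,V}.
\]
In both theorems $z_j\notin\sigma_0$ almost surely. Testing \eqref{weak} with $H_0^1(D_j)$ gives
$u_\eta=U_\eta+\RR_jU_\eta$ in $D_j$. Testing with $\HH$ then shows that \eqref{weak} is equivalent to
$\A_\eta U_\eta=f$, where
\begin{equation}\label{A}
\A_\eta(U,V)=\A^1_\eta(U,V)+\sum_j\frac{\eta^2}{\eps_j}\int_{D_j}\nabla U\cdot\nabla V
-k^2\sum_j\int_{D_j}(\RR_jU)V .
\end{equation}
The middle term has norm $O(\eta^2)$.

\para{Classical tools}
The extension estimate \cite[Lemma 7.2]{BBM} and Poincar\'e's inequality give
\begin{equation}\label{extension}
\|\nabla HV\|_{L^2(D_j)}\le C\|\nabla V\|_{L^2(Y_j\setminus D_j)},\qquad
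\|HV-V\|_{L^2(B_R)}\le C\eta\|V\| .
\end{equation}
Trudinger's inequality \cite{Tr}, followed by Jensen's, gives
\begin{equation}\label{trud}
\int_{B_R}e^{c|V|^2}\le C\quad\text{and}\quad\|V\|_{L^2(Y_j)}\le C\eta\,\ell^{1/2}
\qquad\text{if }\|V\|\le1 .
\end{equation}
We also use the homogenization of randomly perforated domains \cite[Chapter 8]{JKO}. For almost every
geometry, the following holds along any sequence $\eta\to0$.
\begin{itemize}
\item[(H)] If $U_\eta\wto U$ in $H^1(B_R)$ and $\Div(1_{B_R\setminus\rods}\nabla U_\eta)$ is relatively
compact in $H^{-1}(B_R)$, then $1_{B_R\setminus\rods}\nabla U_\eta\wto\mathbf A\nabla U$ in $L^2(B_R)$.
\end{itemize}
(Outside the disks, the minimizer $\sigma$ defining $\epsef e\cdot e$ agrees with a stationary
potential field $w$ of mean $\epsef e$. One applies the div-curl lemma in $\mat$ to both sides of
$\sigma(\cdot/\eta)\cdot\nabla U_\eta=w(\cdot/\eta)\cdot1_{B_R\setminus\rods}\nabla U_\eta$.)
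We call such a geometry \emph{typical}. Once it is fixed, constants may depend on it.

\begin{lemma}[Stability]\label{stab}
Fix a typical geometry and $\mu$ with $\Im\mu\ge0$. If $\|\A_\eta'-\A^\mu_\eta\|\to0$, then $\A'_\eta$
is invertible for small $\eta$, with uniformly bounded inverse. If $F=f$ or $F\in L^2(B_R)$, then
$(\A'_\eta)^{-1}F$ converges weakly in $H^1(B_R)$ to the solution of the homogenized problem with
right side $F$.
\end{lemma}
\begin{proof}
By a Neumann series we may take $\A'_\eta=\A^\mu_\eta$. Suppose that $W_\eta$ is bounded in $\HH$ and
$\A^\mu_\eta W_\eta=F+o(1)$. Testing with $HV$ and using \eqref{extension}, we get for all $V\in H^1(B_R)$
\[
\int_{B_R\setminus\rods}\nabla W_\eta\cdot\nabla V=k^2\int_{B_R}\mathbf b_\mu W_\eta V
+\av{\T W_\eta,V}+F(V)+o(1)\|V\| .
\]
So (H) applies, and every weak limit of $W_\eta$ solves the homogenized problem. By \eqref{extension},
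\begin{equation}\label{garding}
\Re\A^\mu_\eta(W,\overline W)\ge c\|W\|^2-C\|W\|^2_{L^2},\qquad W\in\HH .
\end{equation}
If $F=0$, Lemma \ref{wp} gives $W_\eta\to0$ in $L^2$, and \eqref{garding} gives $\|W_\eta\|\to0$. Thus
$\A^\mu_\eta$ is uniformly bounded below. By \eqref{garding} it is Fredholm of index zero, hence
invertible. The convergence follows by taking $W_\eta=(\A_\eta^\mu)^{-1}F$.
\end{proof}

\para{Averaging}
Write $\av U_j=\fint_{Y_j}U$. Let $\RR'_j$ be any operators on $L^2(D_j)$ and
$m'_j=\eta^{-2}\int_{D_j}\RR_j'1$. Poincar\'e's inequality in $Y_j$, \eqref{trud} and Cauchy--Schwarz
give, for $\|U\|,\|V\|\le1$,
\begin{equation}\label{scalar}
\sum_j\Big|\int_{D_j}(\RR'_jU)V-\eta^2m_j'\av U_j\av V_j\Big|
\le C\eta^2\ell^{1/2}\Big(\sum_j\|\RR'_j\|^2\Big)^{1/2}.
\end{equation}
If the numbers $c_j$ are uniformly bounded and $\sum_jc_j1_{Y_j}\wto c_*1_\mat$ weakly-$*$, then
\begin{equation}\label{mult}
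\sum_j\eta^2c_j\av U_j\av V_j\to c_*\int_\mat UV\qquad\text{uniformly for }\|U\|,\|V\|\le1,
\end{equation}
because the products $UV$ form a relatively compact subset of $L^1$. If all $c_j$ equal $c_*$, the
error is $O(\eta^{1/2})$, since $|\mat\setminus\bigcup Y_j|\le C\eta$.

\begin{lemma}\label{avg}
Let $\RR_j'$ be, after scaling to $D$, a function of $(\eta,\rho_j,\eps_j)$. Let $\A'_\eta$ be the form
\eqref{A} with $\RR_j'$ in place of $\RR_j$. For fixed $\mu$, and conditionally on $y$,
\[
\E\|\A'_\eta-\A^\mu_\eta\|\le C\Big(\eta\,\ell\,\big(\E\|\RR'_j\|^2\big)^{1/2}
+|1+\E m'_j-\mu|+\eta^{1/2}\Big).
\]
\end{lemma}
\begin{proof}
By \eqref{scalar} and \eqref{mult}, it suffices to bound $\sum_j\eta^2(m'_j-\E m'_j)\av U_j\av V_j$. Its
terms are independent centered rank-one forms on the fixed space $H^1(B_R)$. By \eqref{trud}, its
expected squared Hilbert--Schmidt norm is at most $C\eta^2\ell^2\,\E|m'_j|^2$, and
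$|m_j'|\le\|\RR'_j\|$.
\end{proof}

\para{Green functions}
Fix a typical geometry, $\mu$ with $\Im\mu\ge0$, and $\rho_*>0$. Let $J^*=\{j\in J:\rho_j\ge\rho_*\}$.
For $j\in J^*$, the functional $\delta_{x_j}(V)=V(x_j)=\fint_{D_j}V$ has norm at most $C\ell^{1/2}$ on
$\HH$. Put
\[
\G=(\A^\mu_\eta)^{-1},\qquad U^0=\G f,\qquad \Gamma_j=\G\delta_{x_j},\qquad
G_{lj}=\Gamma_j(x_l)=G_{jl}.
\]

\begin{lemma}\label{green}
The following hold for indices in $J^*$.
\begin{itemize}
\item[i)] $\|\Gamma_j\|\le C\ell^{1/2}$, \ $c\ell\le\Re G_{jj}\le C\ell$, \ $0\le\Im G_{jj}\le C$, and
\[
\|\Gamma_j\|_{L^4(B_R)}+\eta^2\sum_{l\in J^*}|G_{lj}|^4+|U^0(x_j)|\le C .
\]
\item[ii)] Let $\eta\to0$, $x_j\to x\in\mat$ and $x_l\to x'\in\mat\setminus\{x\}$. Then
$\Gamma_j\to G^\mu(\cdot,x)$ in $L^4(B_R)$, and
\[
G_{lj}\to G^\mu(x',x),\qquad \Im G_{jj}\to\Im G^\mu(x,x),\qquad U^0(x_j)\to u^\mu(x).
\]
\item[iii)] There is a closed disk $Q\subset\mat$ such that $|U^0(x_j)|\ge c$ and
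$\|\Gamma_j\|_{L^2(\ext)}\ge c$ whenever $x_j\in Q$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\delta_x^r$ be the normalized indicator of $B(x,r)$. For $F\in L^{4/3}(B_R)$, Lemma \ref{local}
applied to $W=\G F$ gives $|W(x_j)-\delta^r_{x_j}(W)|\le Cr^\kappa\|F\|_{L^{4/3}}$ for
$2\eta\le r\le c$. Since $\G$ is symmetric, duality gives
\[
\|\Gamma_j-\G\delta^r_{x_j}\|_{L^4(B_R)}\le Cr^\kappa .
\]
A fixed $r$ yields the $L^4$ bound. The bound on the sum follows from
$|G_{lj}|^4\le\fint_{D_l}|\Gamma_j|^4$. Letting $\eta\to0$ with Lemma \ref{stab}, and then $r\to0$,
yields $\Gamma_j\to G^\mu(\cdot,x)$ in $L^4$.

Lemma \ref{local} also applies, with a source bounded in $L^2$, to three further functions: $U^0$ near
$x_j$; $\Im\Gamma_j$ near $x_j$, since $\delta_{x_j}$ is real; and $\Gamma_j$ near $x_l$ in the
situation of ii). In each case the value at the center differs from the mean over the disk of radius
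$r$ by $O(r^\kappa)$. This bounds $U^0(x_j)$ and $\Im G_{jj}$, and proves the rest of ii).

The identity $\overline{G_{jj}}=\A^\mu_\eta(\Gamma_j,\overline{\Gamma_j})$ gives $\Im G_{jj}\ge0$. With
\eqref{garding} it gives $\Re G_{jj}\ge c\|\Gamma_j\|^2-C$. Now
$\|\Gamma_j\|\asymp\|\delta_{x_j}\|\asymp\ell^{1/2}$, where the lower bound comes from the test
function $H\big(\log^+(1/\max(|\cdot-x_j|,\eta))\big)$. This completes i).

By unique continuation, $G^\mu(\cdot,x)$ cannot vanish identically on $\ext$. Nor can $u^\mu$ vanish
identically on $\mat$, for then $u^{\rm inc}$ would be an entire outgoing solution, hence zero. Choose
$Q$ on which $u^\mu\neq0$. Then iii) follows from ii) by compactness.
\end{proof}

\section{Multiple scattering analysis of the tuned rods}\label{s.scat}

In this section we assume \eqref{loss}, $\tau_\eta\to\tau\in[0,\infty]$ and $h_\eta\le\eta^{7/4}$.

\subsection{Separation of the tuned rods}
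Say that rod $j$ is \emph{tuned to} $\lambda\in\sigma_0$ if $|\xi_j-\xi_\lambda(\rho_j)|\le\eta^{3/2}$,
and in that case put
\[
\alpha_j=\frac{\xi_\lambda(\rho_j)-\xi_j}{4\pi\eta^2}.
\]
Only finitely many $\lambda$ can occur, and for small $\eta$ a rod is tuned to at most one of them. Let
$\lambda_1=\min\sigma_0$ and define $\rho_*$ by $\xi_{\lambda_1}(\rho_*)=1+\max\supp g$. All tuned rods
then lie in $J^*$. Let $S$ be the set of rods tuned to a radial eigenvalue, and $S'$ the set of the
other tuned rods.

Put $\RR_j'=\RR_j-\frac\lambda{\lambda-z_j}P_\lambda$ if $j$ is tuned to $\lambda$, and $\RR'_j=\RR_j$ if
$j$ is not tuned. The removed term is
\begin{equation}\label{pole}
k^2\int_{D_j}\frac{\lambda}{\lambda-z_j}(P_\lambda U)V
=\frac{d_j^\lambda U\cdot d_j^\lambda V}{\alpha_j-i\tau_\eta},\qquad
d_j^\lambda U=\sqrt{\frac\lambda{4\pi}}\Big(\int_DU(x_j+\eta\rho_jx)\varphi(x)\,dx\Big)_\varphi ,
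\end{equation}
where $\varphi$ runs over a real orthonormal basis of the eigenspace. For radial $\lambda$, the mean
value property gives $d^\lambda_jU=\pm U(x_j)$. For the other $\lambda$, Poincar\'e's inequality gives
\begin{equation}\label{dip}
\sum_j|d_j^\lambda U|^2\le C\|U\|^2 .
\end{equation}

Since $g$ is bounded, $\E\|\RR_j'\|^2\le C\eta^{-3/2}$. Since $g$ is Lipschitz,
\[
\int_{|s|>\eta^{3/2}}\frac{g(\xi_\lambda-s)}{s-ih_\eta}\,ds-{\rm PV}\!\!\int\frac{g(\xi_\lambda-s)}s\,ds
=O(h_\eta\eta^{-3/2}+\eta^{3/2}),
\]
and for large $\lambda$ this difference is $O(h_\eta\lambda^{-2})$. Hence
$|1+\E m_j'-\mu_*|\le C\eta^{1/4}$. Lemma \ref{avg} now gives
\begin{equation}\label{split}
\A_\eta=\A^S_\eta-\mathcal V+\mathcal W,\qquad
\A^S_\eta:=\A^{\mu_*}_\eta-\sum_{j\in S}\frac{\delta_{x_j}\otimes\delta_{x_j}}{\alpha_j-i\tau_\eta},
\qquad \E\|\mathcal W\|\le C\ell\,\eta^{1/4},
\end{equation}
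where $\mathcal V$ is the sum of the forms \eqref{pole} over $S'$.

Let $\beta_j=4\pi\sum_{\lambda\in\srad}g(\xi_\lambda(\rho_j))$. It is bounded and vanishes outside
$J^*$. By the ergodic theorem, $\sum\beta_j1_{Y_j}\wto\beta1_\mat$ for almost every geometry. We add this
property to the definition of a typical geometry.

\begin{proposition}\label{mono}
Condition on a typical geometry. With probability tending to one, $\A^S_\eta$ is invertible and
$\|(\A^S_\eta)^{-1}\|\le\ell^2$. Moreover, assertions i)--iii) of Theorem \ref{critical} hold with
$U^S_\eta=(\A^S_\eta)^{-1}f$ in place of $U_\eta$.
\end{proposition}

The proof occupies the next three subsections. There the geometry is fixed, indices run over $J^*$,
and we use Lemma \ref{green} with $\mu=\mu_*$.

\subsection{Determinant expansion}
For $j\in S$ put
\[
s_j=\alpha_j-\Re G_{jj},\qquad t_j=\frac1{s_j-i(\tau_\eta+\Im G_{jj})}.
\]
For $j\notin S$ put $s_j=\infty$ and $t_j=0$. The $s_j$ are independent. With $L=\eta^{-1/2}/(4\pi)$, the
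finite part of the law of $s_j$ has density
\begin{equation}\label{dens}
\eta^2\big(\beta_j+O(\eta^{3/2})\big)\quad\text{on }\{|s+\Re G_{jj}|\le L\},\qquad
0\quad\text{elsewhere}.
\end{equation}

Let $\Goff$ be the matrix $(G_{jl})$ with its diagonal replaced by zero. We identify a vector $t$ with a
diagonal matrix, and set
\[
\Det(t)=\det(I-t\Goff),\qquad T(t)=(I-t\Goff)^{-1}t,\qquad
\U(t)=U^0+\sum_{j,l}T_{jl}(t)\,U^0(x_l)\,\Gamma_j .
\]
The equation $\A^S_\eta U=F$ says that $U=\G F+\sum_{j\in S}q_j\Gamma_j$ with
$(\alpha_j-i\tau_\eta)q_j=U(x_j)$. Equivalently, $q_j=t_j\big(F(\Gamma_j)+(\Goff q)_j\big)$ for all $j$.
So if $\Det(t)\ne0$,
\begin{equation}\label{inv}
(\A^S_\eta)^{-1}=\G+\sum_{j,l}T_{jl}(t)\,\Gamma_j\otimes\Gamma_l,\qquad U^S_\eta=\U(t).
\end{equation}
We collect the denominator and the numerators in
\[
\Psi(t)=\Det(t)\,\Big(1,\ \ \U(t)-U^0,\ \ \ell^{-1}\sum_{j,l}T_{jl}(t)\,\Gamma_j\otimes\Gamma_l\Big),
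\]
which takes values in the Hilbert space $\C\oplus L^2(B_R)\oplus(\HH\otimes\HH)$.

For $A\subset J^*$, write $t^A=\prod_{j\in A}t_j$ and let $\Goff_A$ be the principal submatrix. Then
\[
\Det(t)=\sum_A(-1)^{|A|}t^A\det\Goff_A,\qquad
\Det(t)\,T_{jl}(t)=\sum_{A\ni j,l}(-1)^{|A|-1}t^A({\rm adj}\,\Goff_A)_{jl}.
\]
The first identity holds for any matrix, and the second follows by differentiating it in the $(l,j)$
entry. Put
\[
\mathsf K_{jl}=1+|\Goff_{jl}|^2,\qquad \Pi_A=\prod_{j\in A}\sum_{l\in A}\mathsf K_{jl}.
\]
The quantity $\Pi_A$ increases with $A$. By Hadamard's inequality, every minor of $\Goff_A$ is at most
$\Pi_A^{1/2}$ in modulus. Lemma \ref{green} i) therefore gives
\begin{equation}\label{coef}
\Psi(t)=\sum_Ac_At^A,\qquad \|c_A\|^2\le C\,16^{|A|}\,\Pi_A .
\end{equation}
It also gives $M\ge1$ with $\eta^2\sum_j\mathsf K_{jl}^2\le M$ for all $l$. In particular
$\eta^2\#J^*\le M$. By Lemma \ref{count},
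\begin{equation}\label{sumPi}
\sum_{|A|=n}\eta^{2n}\,\Pi_A\le(eM)^n .
\end{equation}
Let $\nu_0=1/(128eM)$. Suppose that independent variables $t_j'$ satisfy
\begin{equation}\label{mom}
|\E t'_j|\le b\eta^2,\qquad \E|t'_j|^2\le\nu\eta^2,\qquad 0<\nu\le\nu_0 .
\end{equation}
Then Lemma \ref{chaos}, \eqref{coef} and \eqref{sumPi} give
\begin{equation}\label{key}
\E\|\Psi(t')-\Psi(0)\|^2\le Ce^{Mb^2/\nu}\sum_{n\ge1}(32eM\nu)^n\le C\nu\,e^{Mb^2/\nu}.
\end{equation}

\subsection{The case $\tau=\infty$}
Let $\hat t=\E t$. Since $\tau_\eta+\ell=o(L)$, \eqref{dens} gives, uniformly in $j$,
\[
\hat t_j=\eta^2(i\pi\beta_j+o(1)),\qquad \E|t_j|^2\le C\eta^2/\tau_\eta .
\]
For complex $|\zeta|\le c\,\tau_\eta^{1/2}$, the vector $\hat t+\zeta(t-\hat t)$ satisfies \eqref{mom}
with $b=C$ and $\nu=\nu_0$. So the polynomial $\zeta\mapsto\Psi(\hat t+\zeta(t-\hat t))$ is bounded in mean
square on that disk. Schwarz's lemma gives
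\begin{equation}\label{conc}
\|\Psi(\hat t)\|\le C,\qquad \E\|\Psi(t)-\Psi(\hat t)\|^2\le C/\tau_\eta .
\end{equation}

It remains to study the deterministic vector $\hat t$. Take any complex numbers $\zeta_\eta\to1$ and put
\[
w_j=\frac{\zeta_\eta\hat t_j}{1+\zeta_\eta\hat t_jG_{jj}}=\eta^2(i\pi\beta_j+o(1)),\qquad
\hat\A_\eta=\A^{\mu_*}_\eta-\sum_jw_j\,\delta_{x_j}\otimes\delta_{x_j}.
\]
We have $\sum_j|U(x_j)-\av U_j|^2\le C\|U\|^2$. So \eqref{mult} gives
$\|\hat\A_\eta-\A^{\mu_0}_\eta\|\to0$, and $\hat\A_\eta$ is invertible by Lemma \ref{stab}. If
$q=\zeta_\eta\hat t\,\Goff q$, then $U=\sum q_j\Gamma_j$ satisfies $w_jU(x_j)=q_j$. Hence
$\hat\A_\eta U=0$, so $U=0$ and $q=0$.

As $\zeta_\eta$ was arbitrary, the eigenvalues $\omega$ of $\hat t\,\Goff$ stay at a distance at least $c$
from $1$. This matrix has zero trace and bounded Hilbert--Schmidt norm. Therefore
\[
|\Det(\hat t)|=\prod_\omega|(1-\omega)e^\omega|\ge\exp\Big(-C\sum_\omega|\omega|^2\Big)\ge c .
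\]
For $\zeta_\eta=1$ the same algebra gives $\U(\hat t)=\hat\A_\eta^{-1}f$, which tends to $u^{\mu_0}$ in
$L^2(B_R)$. By \eqref{inv} and \eqref{conc}, $U^S_\eta\to u^{\mu_0}$ in probability and
$\ell^{-1}\|(\A^S_\eta)^{-1}\|$ is bounded in probability. This proves Proposition \ref{mono} for
$\tau=\infty$.

\subsection{The case $\tau<\infty$}
For $1\le K\le\infty$ put $t^K_j=t_j1_{|s_j|\le K}$. For fixed $K<K'\le\infty$ and small $\eta$,
\begin{equation}\label{tail}
|\E(t_j^{K'}-t_j^K)|+\E|t_j^{K'}-t_j^K|^2\le C\eta^2/K,
\end{equation}
with $C$ independent of $K$ and $K'$. Indeed $|t_j|^2$ and $|\Im t_j|$ are $O(s_j^{-2})$, while $\Re t_j$
is odd in $s_j$. By \eqref{dens}, the real part contributes $O(\eta^2\ell/L+\eta^{7/2}\ell)$ to the mean.

Let $K_0$ be large and $Z=\{j:|s_j|\le K_0\}$. Then $\PP(j\in Z)\le CK_0\eta^2$.

\step{Step 1: truncation.}
Let $4K_0\le K<\infty$ and $t(\zeta)=t^K+\zeta(t-t^K)$, with $|\zeta|\le(K/K_0)^{1/2}$. Condition on $Z$
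and $(t_j)_{j\in Z}$. By \eqref{tail}, the independent variables $t_j(\zeta)$, $j\notin Z$, satisfy
\eqref{mom} with $b=\nu=C/K_0\le\nu_0$. As a polynomial in these variables, $\Psi$ has coefficients
\[
\tilde c_A=\sum_{B\subset Z}t^Bc_{A\cup B},\qquad A\cap Z=\emptyset .
\]
Let $\Omega_N$ be the event that $|Z|\le N$ and $|t_j|\le N$ for all $j\in Z$. Its complement has
probability at most $CK_0/N$. On $\Omega_N$ we have $\|\tilde c_A\|^2\le C_N16^{|A|}\Pi_{A\cup Z}$. Apply
Lemma \ref{chaos} and sum over the possible values $B$ of $Z$:
\begin{align*}
\E\big(1_{\Omega_N}\|\Psi(t(\zeta))\|^2\big)
&\le C_N\sum_{|B|\le N}(CK_0\eta^2)^{|B|}\sum_{A\cap B=\emptyset}(32\nu_0\eta^2)^{|A|}\,\Pi_{A\cup B}\\
&\le C_{N,K_0}\sum_{A'}(64\nu_0\eta^2)^{|A'|}\,\Pi_{A'}\ \le\ 2C_{N,K_0}.
\end{align*}
We used that a set $A'$ splits as $A\cup B$ in at most $2^{|A'|}$ ways, and then \eqref{sumPi}. By
Schwarz's lemma,
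\begin{equation}\label{trunc}
\E\big(1_{\Omega_N}\|\Psi(t)\|^2\big)\le C_{N,K_0},\qquad
\E\big(1_{\Omega_N}\|\Psi(t)-\Psi(t^K)\|^2\big)\le C_{N,K_0}/K .
\end{equation}

\step{Step 2: the denominator.}
By \eqref{key} and \eqref{tail}, $|\Det(t-t^{K_0})|\ge1/2$ outside an event of probability $C/K_0$. We
restore the rods of $Z$ one at a time. Enumerate $J^*$, and let $\Det_j$ be the value of $\Det$ at the
vector equal to $t$ on the indices $\le j$ and to $t-t^{K_0}$ on the others.

If $j\notin Z$, then $\Det_j=\Det_{j-1}$. If $j\in Z$, then $\Det_{j-1}=p$ and $\Det_j=p+p't_j$, where
$p,p'$ are functions of $(s_l)_{l\ne j}$. In that case, if $p\neq0$,
\[
|p+p't_j|=|p|\,|t_j|\,|t_j^{-1}+p'/p|\ \ge\ |p|\,\frac{|s_j+\Re(p'/p)|}{K_0+C}.
\]
By \eqref{dens}, $\PP(|\Det_j|<\epsilon|\Det_{j-1}|)\le CK_0\epsilon\eta^2$ for $0<\epsilon<1$. Summing
over $j$,
\begin{equation}\label{lower}
\PP\big(|\Det(t)|<\epsilon^N/2\big)\le C/K_0+CK_0/N+CK_0\epsilon .
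\end{equation}
Choose $K_0$, then $N$, then $\epsilon$. This shows that $1/\Det(t)$ is bounded in probability as
$\eta\to0$. By \eqref{inv} and \eqref{trunc}, so is $\ell^{-1}\|(\A^S_\eta)^{-1}\|$. Also, for every
$\epsilon>0$,
\begin{equation}\label{approx}
\lim_{K\to\infty}\limsup_{\eta\to0}\ \PP\big(\|\U(t)-\U(t^K)\|_{L^2(B_R)}>\epsilon\big)=0 .
\end{equation}

\step{Step 3: the Poisson limit.}
The points $(x_j,s_j)$ are independent, and each lies in a given bounded set with probability
$O(\eta^2)$. By \eqref{dens}, their total intensity converges to $\beta1_\mat\,dx\,ds$. Hence they
converge in law to the Poisson process of Section \ref{s.main}.

For finite $K$ we have $\U(t^K)=U^0+\sum q_j\Gamma_j$, where all indices satisfy $|s_j|\le K$ and
\[
(s_j-i\tau_\eta-i\,\Im G_{jj})\,q_j-\sum_{l\ne j}G_{jl}\,q_l=U^0(x_j).
\]
By Skorokhod's representation we may assume that the points converge almost surely. The limit positions
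are distinct and lie in $\mat$. By Lemma \ref{green} ii), the system converges to \eqref{foldy}, which is
almost surely invertible. Thus $(\U(t^K),\U(t^{K'}))\to(v_\tau^K,v_\tau^{K'})$ in law for finite $K,K'$.
By \eqref{approx}, the family $(v^K_\tau)_K$ is Cauchy in probability. Call its limit $v_\tau$. Using
\eqref{approx} again, $\U(t)\to v_\tau$ in law \cite[Theorem 3.2]{Bi}.

\step{Step 4: the limit is random.}
Let $\beta>0$ and take $Q$ from Lemma \ref{green} iii). Consider the events
\[
E_0=\{Z=\emptyset\},\qquad
E_1=\{Z=\{j\}\text{ for some $j$ with }x_j\in Q\text{ and }1\le s_j\le2\}.
\]
By Step 3 their probabilities have positive limits. On both, $\Det(t^{K_0})=1$. On $E_0$ we have
$\U(t^{K_0})=U^0$. On $E_1$ we have $\U(t^{K_0})-U^0=t_jU^0(x_j)\Gamma_j$, whose norm in $L^2(\ext)$ lies in
an interval $[c_1,C]$ with $c_1>0$ independent of $K_0$.

Given $E_1$, the probability that $Z=\{j\}$ is proportional to $\PP(1\le s_j\le2)/\PP(j\notin Z)$. For
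small $\eta$ it is therefore at most $C\eta^2$, with $C$ independent of $K_0$. Lemma \ref{chaos} with
$b=\nu=C/K_0$ gives
\[
\E\big(\|\Psi(t)-\Psi(t^{K_0})\|^2\,\big|\,E_1\big)
\le C\sum_j\eta^2\sum_{A\ne\emptyset,\ j\notin A}(32\nu\eta^2)^{|A|}\,\Pi_{A\cup\{j\}}\le\frac C{K_0}.
\]
The same bound holds given $E_0$, by \eqref{key}. Fix $K_0$ large. Then
$\|\U(t)-u^{\mu_*}\|_{L^2(\ext)}$ is at most $c_1/3$ with probability bounded below, and at least $2c_1/3$
with probability bounded below. Both conditions are closed, so both have positive probability for
$v_\tau$. This completes the proof of Proposition \ref{mono}. \qed

\subsection{The remaining terms}

\begin{lemma}\label{rest}
$\|U_\eta-U^S_\eta\|\to0$ in probability.
\end{lemma}
\begin{proof}
Condition on the geometry, on $S$ and on $(\xi_j)_{j\in S}$. This fixes $\G^S=(\A^S_\eta)^{-1}$, and by
Proposition \ref{mono} we may assume $\|\G^S\|\le\ell^2$. The other $\xi_j$ remain independent with
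bounded densities. In particular each $j$ lies in $S'$ with probability at most $C\eta^{3/2}$.

Let $d$ map $U$ to $(d_j^\lambda U)_{j\in S'}$, where $\lambda$ is the eigenvalue to which $j$ is tuned. By
\eqref{dip}, $\|d\|\le C$. Put $\mathsf B={\rm diag}(\alpha_j-i\tau_\eta)-d\,\G^Sd^{\top}$, a matrix of
$2\times2$ blocks. If $\mathsf B$ is invertible, then
\begin{equation}\label{wood}
(\A^S_\eta-\mathcal V)^{-1}=\G^S+\G^Sd^\top\mathsf B^{-1}d\,\G^S .
\end{equation}

By \eqref{dip}, $\sum_l|d_l^{\lambda'}\G^S(d_j^\lambda)^\top|^2\le C\ell^4$ for each $j$ and all
non-radial $\lambda,\lambda'$ that can occur. The off-diagonal blocks of $\mathsf B$ thus have expected
squared Hilbert--Schmidt norm at most $C\eta^3\eta^{-2}\ell^4=C\eta\ell^4$ in total.

Each matrix $d_j^\lambda\G^S(d^\lambda_j)^\top$ is fixed by the conditioning and has norm at most
$C\ell^2$. The probability that $j$ is tuned to $\lambda$, with $\alpha_j$ within $1/\ell$ of the real
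part of an eigenvalue of this matrix, is at most $C\eta^2/\ell$. With probability $1-O(1/\ell)$ this
happens for no $j$ and $\lambda$. Unitary triangularization then bounds the inverse of every diagonal
block by $C\ell^4$.

So, with probability tending to one, $\|\mathsf B^{-1}\|\le C\ell^4$ and \eqref{wood} has norm at most
$C\ell^8$. By \eqref{dip} again, $\E|d\,U^S_\eta|^2\le C\eta^{3/2}\ell^4$. Hence
$\|(\A^S_\eta-\mathcal V)^{-1}f-U^S_\eta\|\to0$ in probability. Finally, remove the conditioning. By
\eqref{split}, $\ell^{16}\|\mathcal W\|\to0$ in probability, and a Neumann series concludes the proof.
\end{proof}

\section{Proof of the main results}\label{s.proof}

\subsection{Proof of Theorem \ref{critical}}
By passing to subsequences we may assume that either $h_\eta\le\eta^{7/4}$ for all $\eta$, or
$h_\eta>\eta^{7/4}$ for all $\eta$. In the first case the theorem follows from Proposition \ref{mono} and
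Lemma \ref{rest}. We may integrate over the geometry because the limit law does not depend on it.

In the second case $\tau=\infty$. We have $\E\|\RR_j\|^2\le C/h_\eta\le C\eta^{-7/4}$ and
$1+\E m_j\to\mu_0$. Lemma \ref{avg} gives $\E\|\A_\eta-\A_\eta^{\mu_0}\|\to0$, and Lemma \ref{stab}
gives i).

For the last sentence of the theorem, note that if $\tau_\eta\not\to\infty$, then ii) and iii) apply along
a subsequence. \qed

\subsection{Proof of Theorem \ref{main} i) and ii)}
We first show that the forms converge in norm, and then recover the field inside the rods. Put
$X_\eta=\sum_jX_j1_{Y_j}$ and $u=u^\mu$. All limits below are almost sure.

\step{Step 1: convergence of the forms.}
For $x\ge1$ and $s\ge0$ we have $xs\le2x\log x+x^{-1}e^s$. Take $x=X_\eta$ and $s=c|V|^2$. By
\eqref{trud} and the ergodic theorem, for each integer $N$,
\begin{equation}\label{ui}
\limsup_{\eta\to0}\ \sup_{\|V\|\le1}\int_{\{X_\eta>N\}}X_\eta|V|^2
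\le C\,\E\big(1_{X>N}X\log X\big)+\frac CN .
\end{equation}
The right side tends to $0$ as $N\to\infty$. By \eqref{R}, it controls the contribution of the rods with
$X_j>N$ to the last sum in \eqref{A}. By \eqref{scalar}, \eqref{mult} and the ergodic theorem, the
contribution of the other rods differs by $o(1)$ in norm from $\E(m_j1_{X_j\le N})\int_\mat UV$. Letting
$N\to\infty$, we obtain $\|\A_\eta-\A^\mu_\eta\|\to0$.

Lemma \ref{stab} gives unique solvability and $U_\eta\wto u$. Outside $\overline\mat$, $u_\eta=U_\eta$
solves the Helmholtz equation. Since $R$ is arbitrary, interior regularity completes i).

\step{Step 2: the field in the rods.}
The function $u$ is continuous, by the De Giorgi--Nash theorem. Put
$e_j^2=\fint_{Y_j}|U_\eta-u(x_j)|^2$. In $D_j$,
\[
u_\eta-u\Lambda_\eta=(1+\RR_j)\big(U_\eta-u(x_j)\big)+\big(u(x_j)-u\big)\Lambda_\eta .
\]
For $p\le2$, H\"older's inequality and \eqref{R} give
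\begin{equation}\label{inside}
\int_{\rods}|u_\eta-u\Lambda_\eta|^p\le C\sum_j\eta^2X_j^p\,\big(e_j+o(1)\big)^p,
\end{equation}
where $o(1)$ is uniform in $j$. The sum $\sum\eta^2X_j^p$ is bounded when $\E X^p<\infty$.

Let $p=1$. Since $U_\eta\to u$ in $L^2$, \eqref{ui} gives $\int X_\eta|U_\eta-u|^2\to0$. Hence
$\sum\eta^2X_je_j^2\to0$, and \eqref{inside} tends to zero by Cauchy--Schwarz.

Let $p>1$ and fix $1<q<p$. We have
$\int_{D_j}|u_\eta|^q\le C\eta^2X_j^q\big(\fint_{Y_j}|U_\eta|^2\big)^{q/2}$, and $U_\eta$ is bounded in
every $L^s$ with $s<\infty$. By H\"older's inequality, $u_\eta$ is bounded in $L^q(B_R)$. For $V\in\HH$ with
zero trace on $\partial B_R$, \eqref{weak} gives
\[
\int_{B_R\setminus\rods}\nabla U_\eta\cdot\nabla V=k^2\int_{B_R}u_\eta V+O(\eta^2)\|\nabla V\|_{L^2}.
\]
Lemma \ref{local} therefore applies at each $x_j$ and gives
\[
e_j\le Cr^\kappa+\Big|\fint_{B(x_j,r)}U_\eta-u(x_j)\Big| .
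\]
Letting $\eta\to0$ and then $r\to0$, we get $\max_je_j\to0$. So \eqref{inside} tends to zero again.

Outside the rods, $u_\eta-u\Lambda_\eta=U_\eta-u\to0$ in $L^2$. Finally, $\Lambda_\eta\wto\mathbf b_\mu$ in
$L^p(B_R)$ by the ergodic theorem. This proves ii). \qed

\subsection{Proof of Theorem \ref{main} iii)}
Take $\theta=(\frac12,\frac12)$ and $\rho=\rho_*=\frac12-\delta$, so that the geometry is periodic. We
place atoms of the law of $\eps$ at the shifted resonances.

\step{Step 1: the shift.}
Fix a typical value of $y$, and let $x_{j_0}$ be a center nearest to a fixed point of $\mat$. Let
$\gamma_\eta=\Re G_{j_0j_0}$, computed with this $y$ and with $\mu=1$. By Lemma \ref{green},
$\gamma_\eta\asymp\ell$. For any $\mu$ with $\Im\mu\ge0$, any typical $y$ and any compact $Q\subset\mat$,
\begin{equation}\label{shift}
|G_{jj}-\gamma_\eta|\le C\qquad\text{whenever }x_j\in Q .
\end{equation}
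To see this, compare $\Gamma_j(x_j+\cdot)$ with the reference function $\Gamma_{j_0}(x_{j_0}+\cdot)$. In a
fixed disk around $0$ they have the same rods and the same point source. Their difference satisfies the
hypothesis of Lemma \ref{local} with a source bounded in $L^2$, so it is bounded at $0$.

\step{Step 2: the law.}
Take $\eta_n\downarrow0$ and put $\ell_n=\log(1/\eta_n)$. With probability $\eta_n^2$, let the rod be of
\emph{type $n$}, meaning that
\[
\eps=\xi_{\lambda_1}(\rho)-4\pi\eta_n^2\,\gamma_{\eta_n}.
\]
With the remaining probability let $\eps=1+i$. A rod of type $n$ has $X=X^{(n)}\asymp\eta_n^{-2}/\ell_n$.
Hence $\eta_n^2X^{(n)}\to0$ and $\eta_n^2\Phi(X^{(n)})\to0$. Choose $\eta_1$ small and the sequence so
sparse that $\E X+\E\Phi(X)<\infty$ and
\[
\max_{n'<n}X^{(n')}\le\ell_n,\qquad\sum_{n'>n}\eta_{n'}^2=o(\eta_n^2),\qquad
\sum_{n'>n}\ell_{n'}^{-1}\le\ell_n^{-1}.
\]
Problem \eqref{eq} is well posed by Lemma \ref{wp}. Let $\mu=\muef$ for this law.

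\step{Step 3: failure of homogenization.}
Condition on a typical $y$, take $\eta=\eta_n$, and let $Q$ be as in Lemma \ref{green} iii). Form
$\A'_\eta$ by removing $\frac{\lambda_1}{\lambda_1-z_j}P_{\lambda_1}$ from $\RR_j$ for all rods of type
$\ge n$. Lemma \ref{avg} gives $\E\|\A_\eta'-\A^\mu_\eta\|\le C/\ell$. So this norm is $O(1/\ell)$ outside
an event of arbitrarily small probability. Off that event, $U'=(\A'_\eta)^{-1}f$ and
$\Gamma_j'=(\A'_\eta)^{-1}\delta_{x_j}$ satisfy
\begin{gather*}
\|U'-U^0\|\le C\ell^{-1},\qquad|U'(x_j)-U^0(x_j)|+\|\Gamma_j'-\Gamma_j\|\le C\ell^{-1/2},\\
|\Gamma'_j(x_j)-G_{jj}|\le C .
\end{gather*}

With probability tending to $e^{-|\mat|}$ there is no rod of type $\ge n$. Then $U_\eta=U'$, which tends
to $u^\mu$ in $L^2$.

With probability tending to $|Q|e^{-|\mat|}$ there is exactly one rod $j$ of type $\ge n$, its type is $n$,
and $x_j\in Q$. The computation \eqref{pole} then gives
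$\A_\eta=\A'_\eta-\gamma_\eta^{-1}\delta_{x_j}\otimes\delta_{x_j}$. Hence
\[
U_\eta=U'+q\,\Gamma'_j,\qquad\big(\gamma_\eta-\Gamma_j'(x_j)\big)\,q=U'(x_j).
\]
By \eqref{shift} and Lemma \ref{green} iii), $|q|\ge c$ and $\|u_\eta-u^\mu\|_{L^2(\ext)}\ge c$.

Integrate in $y$ with Fatou's lemma. The first event forces any deterministic limit in probability to
be $u^\mu$, and the second excludes $u^\mu$. \qed

\section{Appendix}

The first lemma is Widman's hole-filling argument \cite{Wi}, applied above the scale $\eta$. It involves
only the restriction of $W$ to $B(x,r_0)$.

\begin{lemma}\label{local}
Let $B(x,r_0)\subset B_R$, $0<\kappa_0\le1$ and $W\in\HH$. Assume that
\[
\Big|\int_{B_R\setminus\rods}\nabla W\cdot\nabla V\Big|\le\Theta\,r^{\kappa_0}\|\nabla V\|_{L^2}
\]
whenever $\eta\le r\le r_0$ and $V\in\HH$ vanishes outside $B(x,r)$. Then there are $C,\kappa>0$,
depending only on $\delta,\kappa_0,r_0$, such that for $2\eta\le r\le r_0/6$
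\[
\Big(\fint_{B(x,2\eta)}\Big|W-\fint_{B(x,r)}W\Big|^2\Big)^{1/2}
\le Cr^\kappa\big(\Theta+\|W\|_{L^2(B(x,r_0))}\big).
\]
If the integral in the hypothesis equals $\int FV$ with a source $F\in L^q$, $1<q\le2$, one can take
$\kappa_0=2-2/q$ and $\Theta=C_q\|F\|_{L^q}$.
\end{lemma}
\begin{proof}
The last statement is Sobolev's inequality. Normalize $\Theta+\|W\|_{L^2(B(x,r_0))}=1$ and put
$E(r)=\int_{B(x,r)}|\nabla W|^2$. For $4\eta\le r\le r_0/3$, take a cutoff $\chi$ equal to $1$ on $B(x,r)$
and to $0$ outside $B(x,2r)$. For a constant $w$, test with $V=H\big(\chi^2\,\overline{(W-w)}\big)$, which
vanishes outside $B(x,3r)$. By \eqref{extension}, $\|\nabla V\|_{L^2}$ is controlled by the gradient of
$\chi^2(W-w)$ outside the rods. Young's inequality, and \eqref{extension} once more, give
\[
E(r/2)\le C\int_{B(x,r)\setminus\rods}|\nabla W|^2
\le\frac C{r^2}\int_{B(x,2r)\setminus B(x,r)}|W-w|^2+Cr^{2\kappa_0}.
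\]
With $w=0$ and $r=r_0/3$ we get $E(r_0/6)\le C$. With $w$ the mean of $W$ on the annulus, Poincar\'e's
inequality gives $E(r/2)\le C\big(E(2r)-E(r/2)\big)+Cr^{2\kappa_0}$. Hence
\[
E(r/2)\le\frac C{C+1}E(2r)+r^{2\kappa_0}.
\]
By iteration, $E(r)\le Cr^{2\kappa}$ for $2\eta\le r\le r_0/6$. Poincar\'e's inequality on dyadic disks
between the radii $2\eta$ and $r$ concludes the proof.
\end{proof}

\begin{lemma}\label{count}
Let $\mathsf K$ be a finite symmetric matrix with $\mathsf K_{jl}\ge1$, $\mathsf K_{jj}=1$ and
$\eta^2\sum_j\mathsf K_{jl}^2\le M$ for all $l$. Then
\[
\sum_{|A|=n}\eta^{2n}\prod_{j\in A}\sum_{l\in A}\mathsf K_{jl}\le(eM)^n .
\]
\end{lemma}
\begin{proof}
Expand the product and allow repeated indices. The left side is at most
\[
\frac1{n!}\sum_{\phi}\ \eta^{2n}\sum_{j_1,\dots,j_n}\ \prod_{a=1}^n\mathsf K_{j_aj_{\phi(a)}},
\]
where $\phi$ runs over the $n^n$ maps of $\{1,\dots,n\}$ into itself. Fix $\phi$. We sum the variables one
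at a time, each with its weight $\eta^2$, and claim that each costs at most $M$.

If $a$ is not in the range of $\phi$, then $j_a$ occurs in one factor and
$\eta^2\sum_j\mathsf K_{jl}\le M$. Remove $a$ and repeat until only cycles remain. A fixed point costs
$\eta^2\sum_j1\le M$. In a longer cycle, sum one variable using
$\eta^2\sum_j\mathsf K_{lj}\mathsf K_{jl'}\le M$, which follows from Cauchy--Schwarz. Then sum the
remaining path from one end. The total is at most $n^nM^n/n!\le(eM)^n$.
\end{proof}

The last lemma is a second moment bound for a polynomial chaos in non-centered variables. Similar bounds
are used in \cite{CSZ}.

\begin{lemma}\label{chaos}
Let $t_j$ be at most $M\eta^{-2}$ independent complex random variables with $|\E t_j|\le b\eta^2$ and
$\E|t_j|^2\le\nu\eta^2$. For any vectors $c_A$ in a Hilbert space,
\[
\E\Big\|\sum_Ac_At^A\Big\|^2\le e^{Mb^2/\nu}\sum_A(2\nu\eta^2)^{|A|}\|c_A\|^2 .
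\]
\end{lemma}
\begin{proof}
For fixed vectors $p$ and $p'$,
\begin{align*}
\E\|p+t_jp'\|^2&\le\|p\|^2+2b\eta^2\|p\|\|p'\|+\nu\eta^2\|p'\|^2\\
&\le\big(1+b^2\eta^2/\nu\big)\big(\|p\|^2+2\nu\eta^2\|p'\|^2\big).
\end{align*}
Apply this to each variable in turn.
\end{proof}

\end{document}
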